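# Optimal trees of tangles by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen proved that a tree-decomposition which efficiently distinguishes the $k$-tangles of a graph can be refined so that every part is either too small to be home to a tangle, or as small as possible while being home to exactly one. We give a short proof from first principles. It uses neither the tangle-tree duality theorem nor any earlier refinement theorem. The same method proves her version of the theorem for abstract separation systems.

## 1. Introduction

Fix a finite graph $G=(V,E)$ and $k\in\mathbb N$. A *separation* is an ordered pair $(A,B)$ with $G[A]\cup G[B]=G$. Its *order* is $|A\cap B|$ and its *inverse* is $(A,B)^*=(B,A)$. Let $S$ be the set of separations of order less than $k$. An *orientation* is a subset of $S$ containing exactly one element of each set $\{x,x^*\}\subseteq S$.

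A set $R$ of separations *covers* $G$ if $\bigcup_{(A,B)\in R}G[A]=G$. Let $\mathcal T_k$ consist of the subsets of $S$ with at most three elements that cover $G$. A *$k$-tangle* is an orientation with no subset in $\mathcal T_k$. A separation *distinguishes* two tangles if it lies in exactly one of them. It is *efficient* if it distinguishes some two tangles that no separation of smaller order distinguishes.

In a tree-decomposition, each directed edge $(u,t)$ induces a separation $(A,B)$, where $A$ and $B$ are the unions of the parts on the sides of $u$ and $t$, respectively. Let $\sigma_t$ be the set of separations induced by the edges entering $t$. The part $V_t$ is *home* to the tangles that contain $\sigma_t$. It is *essential* if it is home to some tangle, and *exclusive* if it is home to exactly one. A tree-decomposition *refines* another if it induces all the separations that the other induces.

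**Theorem 1** (Albrechtsen [1, Theorem 1.2]). *Every tree-decomposition of $G$ that induces only efficient separations has a refinement in which*

1. *$\sigma_t\in\mathcal T_k$ for every inessential part $V_t$;*
2. *every essential part is exclusive, and has the smallest size among all exclusive parts of tree-decompositions of $G$ that are home to its $k$-tangle.*

In [1] the given decomposition is also assumed to distinguish all the $k$-tangles. We do not need this.

### Previous work

Robertson and Seymour [12] proved the tree-of-tangles theorem and the tangle-tree duality theorem. Erde [11] proved Theorem 1 without conclusion 2. Albrechtsen proved the full theorem, an extension to "friendly" sets of forbidden stars [1, Theorem 1.2′], and a variant for abstract separation systems [1, Theorem 1.3]. Hers is the only proof I know of. All numbering and comparisons below refer to the arXiv version of [1].

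Her proof for graphs has four stages.

1. Erde's theorem refines the inessential parts.
2. An extremal argument finds, in each tangle, an optimal star that is nested with the given decomposition (Lemma 4.4).
3. Two further extremal arguments, supported by Propositions 3.1–3.2 and Lemmas 4.5–4.7, make this star "closely related" to its tangle while keeping it nested.
4. A refinement lemma from [2], which rests on the duality theorem of Diestel and Oum [8], fills the gaps between the old and the new separations.

### What is new

We never fix an optimal star in advance. The *class* of optimal stars of a tangle is preserved by the shifts that a proof of duality performs anyway. So one induction builds essential and inessential parts together, and the same shifts then insert the prescribed separations. Stages 2 and 3 disappear, and nothing needs to be cited for stages 1 and 4.

Sections 2–4 prove Theorem 1 and its extension to friendly sets, using no outside result. Section 5 proves the abstract variant. Section 6 translates from trees to the nested sets used in [1].

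The individual tools have precedents:

- Induction on undecided separations, and shifting, come from the duality proofs in [12, 8]. Branching on an undecided separation of least order is also central in [4].
- Elbracht, Kneip and Teegen [10] admitted exclusive stars as nodes in a duality argument, using uncrossing lemmas from [6].
- The count in Lemma 3 is of the kind used by Bellenbaum and Diestel [3], and it also occurs in [1, Lemma 4.4].
- Shifting leaves onto prescribed separations is Erde's idea [11].

## 2. The setting

**Separations.** Write $|x|$ for the order of $x$. Put $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. The separations form a lattice, with
$$(A,B)\vee(C,D)=(A\cup C,B\cap D),\qquad (A,B)\wedge(C,D)=(A\cap C,B\cup D).$$
Inversion reverses $\le$, and $|x\vee y|+|x\wedge y|=|x|+|y|$.

Call $x$ *small* if $x\le x^*$. Anything below a small separation is small, and
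$$x\le y\ \text{ and }\ x\le y^*\quad\Longrightarrow\quad x\text{ is small}. \tag{1}$$
In Sections 2 and 3 we assume $|V|\ge k$, so that $x\ne x^*$ for all $x\in S$.

An *ideal* is a down-closed subset of $S$ that contains all small members of $S$. Write $\langle R\rangle$ for the least ideal containing $R$. It consists of the members of $S$ that are small or lie below a member of $R$.

**Stars and shifts.** A *star* is a set $\rho\subseteq S$ with $x\le y^*$ for all distinct $x,y\in\rho$. Its *interior* is $\bigcap_{(A,B)\in\rho}B$, which is $V$ if $\rho$ is empty.

Let $r\le s$ in $S$.

- We say that $s$ *emulates* $r$ if $x\vee s\in S$ whenever $r\le x\in S$.
- We say that $s$ is *linked to* $r$ if $|z|\ge|s|$ whenever $r\le z\le s$. It suffices to check this for $z\in S$.

If $s$ is linked to $r$ and $x\ge r$, then $|x\wedge s|\ge|s|$, and hence $|x\vee s|\le|x|$. So $s$ emulates $r$.

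Suppose that $s$ emulates $r$, that $\rho$ is a star, and that $r\le x\in\rho$. Define the *shift*
$$\rho[x,s]=\{x\vee s\}\cup\{y\wedge s^*: y\in\rho\setminus\{x\}\}.$$
It lies in $S$, because $y\wedge s^*=(y^*\vee s)^*$ and $y^*\ge x\ge r$. It is a star, because $y\wedge s^*\le(x\vee s)^*$ and the elements other than $x$ only decrease.

**Tangles.** Fix a set $\mathcal F$ of stars. From now on a *tangle* is an orientation that is an ideal and has no subset in $\mathcal F$, and "efficient" refers to these tangles. We assume:

- **(F1)** $\{x^*\}\in\mathcal F$ for every small $x\in S$.
- **(F2)** If $x,y$ lie in a tangle $P$ and $x\vee y\in S$, then $x\vee y\in P$.
- **(F3)** If $r$ is not small, $s$ emulates $r$, $r\le x\in\rho\in\mathcal F$ and $r^*\notin\rho$, then $\rho[x,s]\in\mathcal F$.

These conditions are part of the definition of a friendly set in [1]. By (F1), our tangles are exactly the $\mathcal F$-tangles of [1].

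A set is *exclusive* if it is contained in exactly one tangle. An *optimal star* of a tangle $P$ is an exclusive star in $P$ whose interior has the least possible size.

**Trees.** An *$S$-tree* is a finite tree with a *label* $\alpha(u,v)\in S$ on each directed edge, such that $\alpha(v,u)=\alpha(u,v)^*$, and $\alpha(u,v)\le\alpha(v,w)$ for every path $uvw$. The labels of the edges entering a node $t$ form a star $\sigma_t$. Every tangle contains some $\sigma_t$, since it orients the edges of the tree and there is a sink.

The *label of a leaf* is the label of the edge leaving it. Thus a leaf labelled $x$ has star $\{x^*\}$, and
$$\text{the labels $x,y$ of two distinct leaves satisfy } x\le y^*. \tag{2}$$
If one $S$-tree has a leaf labelled $s$ and another has a leaf labelled $s^*$, we can *glue* them: delete these two leaves, and join their neighbours by an edge carrying the labels $s$ and $s^*$. Every remaining node keeps its star and its degree, and no label is lost.

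We prove the following form of [1, Theorem 1.2′].

**Theorem 2.** *Let $\tilde T$ be an $S$-tree whose labels are all efficient. Then there is an $S$-tree whose labels include those of $\tilde T$, and in which every $\sigma_t$ lies in $\mathcal F$ or is an optimal star of a tangle.*

## 3. Proof of Theorem 2

### Optimal stars exist and survive shifts

For every tangle $Q$ and every $x\in S$,
$$y\in Q\ \text{ and }\ x\wedge y^*\in Q\quad\Longrightarrow\quad x\in Q. \tag{3}$$
Otherwise $x^*\in Q$, and (F2) puts $x^*\vee y=(x\wedge y^*)^*$ in $Q$.

Suppose that a subset $R$ of an ideal is not a star. Then it has distinct elements $x,y$ with $x\wedge y^*<x$ and $y\wedge x^*<y$. The orders of these two meets sum to $|x|+|y|$, so one of them, say $x\wedge y^*$, lies in $S$. Replacing $x$ by $x\wedge y^*$ is an *uncrossing step*. As $S$ is finite, repeated steps turn $R$ into a star in the same ideal with at most $|R|$ elements.

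By (3), uncrossing preserves exclusivity. A tangle is an exclusive subset of itself. So every tangle contains an exclusive star, and therefore has an optimal star.

**Lemma 3.** *Let $\rho$ be an exclusive star in a tangle $P$. Let $s\in P$ emulate $r$, and let $r\le x\in\rho$. Then $\rho[x,s]$ is an exclusive star in $P$. If $\rho$ is optimal and $s$ is linked to $r$, then $\rho[x,s]$ is optimal.*

*Proof.* By (F2) and down-closure, $\rho[x,s]\subseteq P$. Any tangle containing $\rho[x,s]$ contains $x$ and $s$. By (3) it contains all of $\rho$, so it is $P$.

Now let $s$ be linked to $r$. Write $x=(A,B)$ and $s=(C,D)$. The interiors $X$ of $\rho$ and $X'$ of $\rho[x,s]$ satisfy
$$X'\setminus C=X\setminus C,\qquad X'\cap C=B\cap C\cap D.$$
Since $r\le x\wedge s\le s$, we have $|A\cap C\cap(B\cup D)|\ge|C\cap D|$. These two sets agree outside $B$. Comparing them inside $B$ gives
$$|A\cap B\cap C|\ge|B\cap C\cap D|.$$
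As $\rho$ is a star, $A\cap B\subseteq X$. Hence $|X\cap C|\ge|X'\cap C|$, and so $|X|\ge|X'|$. ∎

### Shifting a tree

Let $I$ be an ideal. A node $t$ of an $S$-tree is *$I$-admissible* if at least one of the following holds:

- **(a)** $\sigma_t\in\mathcal F$;
- **(b)** $\sigma_t$ is an optimal star of a tangle that contains $I$;
- **(c)** $t$ is a leaf with label in $I$.

An *$I$-tree* is an $S$-tree whose nodes are all $I$-admissible.

A tangle $Q\not\supseteq I$ contains the star of some node of any $I$-tree. That node satisfies neither (a) nor (b), because optimal stars are exclusive. Thus
$$\text{if $Q\not\supseteq I$ is a tangle, every $I$-tree has a leaf with label in } I\setminus Q. \tag{4}$$

**Lemma 4.** *Let $T$ be an $I$-tree with a label $r$ that is not small. Let $s$ be linked to $r$ and lie in every tangle that contains $I$. Then there is an $S$-tree $T'$ with a leaf labelled $s$, all of whose other nodes are $I$-admissible. Moreover, every non-small leaf label $y\le s^*$ of $T$ is a leaf label of $T'$.*

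*Proof.* Choose an edge $(u,v)$ labelled $r$ so that the component $T_v$ of $T-uv$ containing $v$ is as small as possible. Let $T'$ consist of $T_v$ and the edge $uv$.

Each edge of $T'$ directed away from $u$ has a label $x\ge r$. Replace this label by $x\vee s\in S$, and the label of the reverse edge by $x^*\wedge s^*$. Both replacements are monotone; labels pointing away from $u$ only increase, and labels pointing towards $u$ only decrease. So $T'$ is an $S$-tree, and its leaf $u$ is labelled $s$.

Let $t\in T_v$. Let $x\ge r$ be the old label of the edge entering $t$ from the direction of $u$. The other edges entering $t$ had labels $\le r^*$, and in fact $<r^*$ by the choice of $(u,v)$. Since $r$ is not small, $x\not\le r^*$. Hence $r^*\notin\sigma_t$, and the new star at $t$ is $\sigma_t[x,s]$. Now (a) is preserved by (F3), and (b) by Lemma 3. Condition (c) is preserved because the labels of leaves in $T_v$ only decrease.

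Finally, consider a leaf of $T$ with a non-small label $y\le s^*$. Leaves outside $T_v$ have labels $\le r\le s$, so by (1) this leaf lies in $T_v$. Its new label is $y\wedge s^*=y$. ∎

### The induction

**Proposition 5.** *For every ideal $I$ there is an $I$-tree.*

*Proof.* We use induction on $|S\setminus I|$. Call $s\in S$ *undecided* if $s,s^*\notin I$.

Suppose first that nothing is undecided. If $I$ contains some $x$ together with $x^*$, a single edge with these labels is an $I$-tree. Otherwise $I$ is an orientation. So it contains a star $\rho\in\mathcal F$, or it is a tangle and has an optimal star $\rho$. In both cases take a central node with one leaf labelled $x$ for each $x\in\rho$.

Now let $s$ be an undecided separation of least order, and put $J=\langle I\cup\{s\}\rangle$. By induction there is a $J$-tree $T$. If no leaf of $T$ has its label in $J\setminus I$, then $T$ is an $I$-tree and we are done.

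So let $r\in J\setminus I$ be a leaf label. Then $r\le s$, and $r$ is not small. Every $z\in S$ with $r\le z\le s$ is undecided, since $z\ge r\notin I$ and $z^*\ge s^*\notin I$. By the choice of $s$, it follows that $s$ is linked to $r$.

Lemma 4 gives a tree with a leaf labelled $s$ whose other nodes are $J$-admissible. These nodes are even $I$-admissible: by (2) and (1), any other leaf with label $\le s$ has a small label.

The same argument for $s^*$ gives either an $I$-tree, or a tree with a leaf labelled $s^*$ whose other nodes are $I$-admissible. In the latter case, glue the two trees. ∎

### Inserting the prescribed separations

*Proof of Theorem 2.* No efficient separation is small, since small separations lie in every tangle. In particular, the edges entering a node of $\tilde T$ have distinct labels.

Let $\sigma$ be the star of a node of $\tilde T$, and put $I=\langle\sigma\rangle$. By Proposition 5 we can choose an $I$-tree $T$ in which as many elements of $\sigma$ as possible label leaves.

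Suppose that some $s\in\sigma$ labels no leaf. Let $P\ni s$ and $Q\ni s^*$ be tangles that $s$ distinguishes efficiently. By (4), $T$ has a leaf label $r\in I\setminus Q$. Since $\sigma$ is a star and $s^*\in Q$, the tangle $Q$ contains $\langle\sigma\setminus\{s\}\rangle$. So $r\le s$, and $r$ is not small. Every $z\in S$ with $r\le z\le s$ lies in $P$ but not in $Q$. Hence $s$ is linked to $r$. Lemma 4 now gives an $I$-tree in which $s$ labels a leaf, as does every element of $\sigma$ that did so in $T$. This contradicts the choice of $T$.

So each $s\in\sigma$ labels a leaf $\ell_s$ of $T$. If any further leaf has its label in $I$, that label is small by (2) and (1), and the star of that leaf lies in $\mathcal F$ by (F1). Thus every node other than the leaves $\ell_s$ satisfies (a) or (b).

Take such a tree for every node of $\tilde T$. For each edge of $\tilde T$ in turn, with labels $s$ and $s^*$, glue at the corresponding leaves $\ell_s$ and $\ell_{s^*}$. This removes all these leaves and yields the required tree. ∎

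## 4. Proof of Theorem 1

If $|V|<k$, there is no $k$-tangle and hence no efficient separation. Two parts equal to $V$ will do, as $\{(V,V)\}\in\mathcal T_k$. For $|V|\ge k$ we need two standard translations (compare [9]), which we include for completeness.

**$k$-tangles.** Let $\mathcal F$ be the set of stars in $\mathcal T_k$. It satisfies (F1), since small separations have the form $(A,V)$.

For any separations $(A,B)$ and $(C,D)$ we have $G[A]\subseteq G[A\cap D]\cup G[C]$. So shifts and uncrossing steps turn covering sets into covering sets. For shifts, this gives (F3). For uncrossing steps, it shows that a tangle has no subset in $\mathcal T_k$, and is therefore a $k$-tangle.

Conversely, a $k$-tangle contains all small members of $S$. It is down-closed, because $\{x^*,y\}$ covers $G$ whenever $x\le y$. So the tangles are exactly the $k$-tangles. They satisfy (F2), because $\{x,y,(x\vee y)^*\}$ always covers $G$.

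**Tree-decompositions.** In any tree-decomposition, $V_t$ is the interior of $\sigma_t$. If the induced separations lie in $S$, they make the tree an $S$-tree.

Conversely, given an $S$-tree, let $V_t$ be the interior of $\sigma_t$. Every vertex or edge of $G$ lies in some $G[V_t]$: direct each tree edge towards a side containing it, and take a sink. If $\alpha(u,v)=(A,B)$, then the parts on the side of $u$ lie in $A$, those on the side of $v$ lie in $B$, and $A\cap B\subseteq V_u\cap V_v$. Hence the sets $V_t$ form a tree-decomposition that induces the given labels.

With these translations, Theorem 1 follows from Theorem 2. ∎

**Remark.** The tree built in Proposition 5 also efficiently distinguishes any two tangles $P,Q\supseteq I$. In the base case there is at most one such tangle. If the $J$-tree is returned unchanged, then $P,Q\supseteq J$ by (4), and induction applies.

In the gluing case, if $s$ distinguishes $P$ and $Q$, it does so efficiently, because every separation distinguishing them is undecided. Otherwise both contain $s$, say, and some edge of the $J$-tree distinguishes them efficiently. Lemma 4 keeps this edge, since every discarded edge has a label $\le s$. Its new label $x\vee s$ still distinguishes $P$ and $Q$, and $|x\vee s|\le|x|$.

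So the case $I=\langle\emptyset\rangle$ of Proposition 5 already proves both fixed-order theorems of Robertson and Seymour, with optimal essential parts.

## 5. Abstract separation systems

Let $U$ be a distributive lattice with an order-reversing involution $*$. Let $S\subseteq U$ be finite and closed under $*$. Assume that $S$ is *submodular*: for all $x,y\in S$, at least one of $x\vee y$ and $x\wedge y$ lies in $S$.

We keep all definitions that do not mention vertices or orders, and assume (F1)–(F3). We also assume $x\neq x^*$ for all $x\in S$; in [1] this follows from the existence of a friendly set. Statements (1)–(3), uncrossing, and the first assertion of Lemma 3 remain valid.

Following [1], call $s$ *good* if there are tangles $P\ni s$ and $Q\ni s^*$ with $s\wedge p\in S$ for all $p\in P$ and $s^*\wedge q\in S$ for all $q\in Q$.

Stars that are antichains are partially ordered by putting $\rho\le\rho'$ if every element of $\rho$ lies below an element of $\rho'$. A star is *maximal in* a tangle $P$ if it is maximal among such stars in $P$.

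**Theorem 6** ([1, Theorem 1.3]). *Suppose that $\mathcal F$ contains every $\{x,y^*\}\subseteq S$ for which $x\le y$ and $x^*\wedge y$ is small. Let $\tilde T$ be an $S$-tree whose labels are good and distinguish all the tangles. Then there is an $S$-tree whose labels include those of $\tilde T$, and in which every $\sigma_t$ lies in $\mathcal F$ or is exclusive and maximal in its tangle.*

We need a new notion of optimality and a substitute for "least order".

### Optimal stars

As in [1], call a subset $R$ of a tangle $P$ *narrow* if $p\wedge\bigwedge_{x\in R}x^*$ is small in $U$ for every $p\in P$. By (1), $P$ itself is narrow.

**Lemma 7.** *Uncrossing steps and shifts within $P$ preserve narrowness.*

*Proof.* Both operations turn $R$ into a set $R'$ with the following property: for some $s$, each of $s$ and $x\wedge s^*$ $(x\in R)$ lies below a member of $R'$. Fix $p\in P$, and put $z=p\wedge\bigwedge_{x\in R}x^*$. By distributivity,
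$$p\wedge\bigwedge_{x\in R'}x^*\ \le\ s^*\wedge(p\vee s)\wedge\bigwedge_{x\in R}(x^*\vee s)\ =\ s^*\wedge(z\vee s)\ =:\ w.$$
If $z$ is small, then so is $w$, since $w=(s^*\wedge z)\vee(s^*\wedge s)\le(s^*\wedge z^*)\vee s=w^*$. ∎

In this section, an *optimal star* of $P$ is a narrow exclusive star in $P$ that has the fewest elements among all narrow exclusive **subsets** of $P$.

Neither uncrossing nor shifting increases the number of elements. So every tangle has an optimal star, and a shift as in the first assertion of Lemma 3 preserves optimality. Define $I$-trees using these optimal stars. Then (4) and Lemma 4 hold with the same proofs, with "emulates" in place of "is linked to".

### The induction

The next lemma is due to Diestel, Erde and Weißauer [7, Lemma 13]. We include a proof.

**Lemma 8.** *If $r_1\le r_2^*$ in $S$, then there is an $s\in S$ such that $s$ emulates $r_1$ and $s^*$ emulates $r_2$.*

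*Proof.* Since $r_1$ emulates itself, we can choose $s\le r_2^*$ in $S$ maximal subject to emulating $r_1$. Suppose that $s^*$ does not emulate $r_2$. Choose a minimal $x\le r_2^*$ in $S$ with $x\wedge s\notin S$.

Then $x\vee s\in S$ and $s<x\vee s\le r_2^*$. So $x\vee s$ does not emulate $r_1$: some $y\ge r_1$ in $S$ has $x\vee s\vee y\notin S$. Now $z=s\vee y$ lies in $S$ and $x\vee z$ does not. Hence $x\wedge z\in S$ and $x\wedge z<x$. But $(x\wedge z)\wedge s=x\wedge s\notin S$, contrary to the choice of $x$. ∎

**Proposition 9.** *If an ideal $I$ is contained in at most one tangle, then there is an $I$-tree.*

*Proof.* Use induction on $|S\setminus I|$, with the same base case as in Proposition 5. If something is undecided, choose $x$ and $r_2$ as follows.

- If no tangle contains $I$, take any undecided $x$. Let $r_2\le x^*$ be minimal in $S\setminus I$.
- If a tangle $P$ contains $I$, take a maximal element $x$ of $P$ outside $I$. Let $r_2=x^*$.

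In both cases let $r_1\le x$ be minimal in $S\setminus I$. Then $r_1\le r_2^*$. Neither $r_i$ lies in $I$, so neither is small.

Put $J_i=\langle I\cup\{r_i\}\rangle$. By induction there are $J_i$-trees $T_i$, and we may assume that neither is an $I$-tree. Then $r_i$ labels a leaf of $T_i$. If $r_i$ is minimal in $S\setminus I$, this is because $J_i=I\cup\{r_i\}$. In the remaining case, (4) gives a leaf label $y\in J_2\setminus P$ of $T_2$. Here $x\le y^*\in P$, so $y=x^*=r_2$ by the maximality of $x$.

Take $s$ from Lemma 8, and put $s_1=s$ and $s_2=s^*$. Every tangle containing $J_i$ contains $s_i$: no tangle contains $J_2$, and if $P$ exists then $s\le r_2^*=x\in P$.

Lemma 4 therefore gives, for each $i$, a tree with a leaf labelled $s_i$ whose other nodes are $J_i$-admissible. As $r_i\le s_i$, these nodes are $I$-admissible by (2) and (1). Glue the two trees. ∎

### Proof of Theorem 6

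Two tangles containing the same star $\sigma$ of $\tilde T$ agree on all labels of $\tilde T$, so they are equal. Hence Proposition 9 applies to $I=\langle\sigma\rangle$.

Repeat the proof of Theorem 2, taking $P$ and $Q$ to be tangles witnessing that $s$ is good. We only have to check that $s$ emulates $r$ when $r\le s$ and $r\notin Q$. If $r\le x\in S$, then $x^*\in Q$, and so $(x\vee s)^*=s^*\wedge x^*\in S$, as required. We obtain an $S$-tree that has all the labels of $\tilde T$, and whose stars lie in $\mathcal F$ or are optimal.

It remains to make the optimal stars maximal. Let $\rho=\sigma_t$ be an optimal star of a tangle $P$. No $p\in P$ lies above two elements of $\rho$, since replacing both by $p$ would give a smaller narrow exclusive set. In particular, $\rho$ is an antichain.

Choose a star $\rho^+\ge\rho$ that is maximal in $P$. It is exclusive, because $\rho$ is. Choose $\varphi\colon\rho\to\rho^+$ with $x\le\varphi(x)$ for all $x$. By the previous paragraph, $\varphi$ is injective.

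For each $y\in\rho^+$, add a new neighbour $t_y$ of $t$ with $\alpha(t_y,t)=y$. Redirect each old edge that entered $t$ with label $x$ so that it enters $t_{\varphi(x)}$. The result is an $S$-tree in which $t$ has star $\rho^+$ and all other old nodes keep their stars.

The star at $t_y$ is $\{x,y^*\}$ if $y=\varphi(x)$, and $\{y^*\}$ if $y\notin\varphi(\rho)$. Every $z\in\rho$ with $\varphi(z)\ne y$ satisfies $y\le\varphi(z)^*\le z^*$. So narrowness of $\rho$, applied with $p=y$, says that $y\wedge x^*$ is small in the first case and that $y$ is small in the second. In both cases the star at $t_y$ lies in $\mathcal F$. Doing this at every node with an optimal star completes the proof. ∎

## 6. The formulation with nested sets

Theorems 1.2′ and 1.3 of [1] are phrased in terms of nested sets. A finite nested set of separations, none of which has a small orientation, is the label set of an $S$-tree [5, Theorem 6.9]. So the nested set $\tilde N$ given there yields a tree $\tilde T$ for Theorem 2 or 6. The labels of the resulting tree form a nested set $N\supseteq\tilde N$.

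In [1], a *node* of $N$ is the set of maximal elements of a consistent orientation of $N$. Such an orientation has a sink $t$ in our tree, and by consistency each of its elements lies below an element of $\sigma_t$. So every node of $N$ is the set of maximal elements of some $\sigma_t$.

The non-maximal elements of a star are small, by (1). Deleting them changes neither the interior of the star nor the tangles that contain it. Hence the conclusions about essential nodes transfer verbatim. So do those about inessential nodes, whenever $\mathcal F$ is closed under this deletion. The set of stars in $\mathcal T_k$ is closed in this sense.

For an arbitrary friendly $\mathcal F$, one has to retain these small separations and read the nodes as the stars of an $S$-tree. This is how Lemmas 4.3 and 5.2 of [1], from which the theorems are deduced there, are stated.

This reading is necessary. Take a graph with $|V|\ge k$ and no $k$-tangle, and add $(\emptyset,V)$ to every non-singleton star in $\mathcal T_k$. The result is a friendly set with no tangles, whose only antichains are singletons $\{(V,B)\}$. But every nested set has a node not of this form: orient each separation towards its heavier side, for generic positive vertex weights.
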